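\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Two variable Bernstein-Szeg\H{o} polynomials]{A closed formula for a class of two variable Bernstein-Szeg\H{o} polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Delgado, Geronimo, Iliev and Xu on the lexicographically ordered orthonormal polynomials of a class of two variable Bernstein-Szeg\H{o} measures. Each polynomial is written in closed form by means of one Szeg\H{o} polynomial on the unit circle, and its orthogonality is read off from a product of two Fourier series. The recurrence coefficients follow at once.
\end{abstract}

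\maketitle

\section{Introduction}

Let $\mu$ be a measure with a positive density on $(-1,1)^2$ and finite mass, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\mu)$. To speak of orthonormal polynomials we must first order the monomials. In the lexicographical ordering $x^iy^j$ precedes $x^ry^k$ when $i<r$, or when $i=r$ and $j<k$. Put
$$\Pi_{r,m}=\operatorname{span}\{x^iy^j:\ 0\le i\le r,\ 0\le j\le m\}.$$
For $0\le k\le m$ there is a unique $p^k_{r,m}\in\Pi_{r,m}$ of norm one whose leading term is a positive multiple of $x^ry^k$ and which is orthogonal to the earlier monomials of $\Pi_{r,m}$. Exchanging the roles of $x$ and $y$ gives the reverse lexicographical polynomials $\tilde p^l_{n,s}\in\Pi_{n,s}$, $0\le l\le n$, with leading monomial $x^ly^s$. In the total degree ordering the monomials are sorted by degree and then lexicographically, and the orthonormal polynomial with leading monomial $x^ry^{n-r}$ is denoted by $p^r_n$.

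The column vectors $\PP_{r,m}=(p^k_{r,m})_{k=0}^m$ satisfy
\begin{equation}\label{rec}
x\PP_{r,m}=A_{r+1,m}\PP_{r+1,m}+B_{r,m}\PP_{r,m}+A_{r,m}^T\PP_{r-1,m},
\end{equation}
with $A_{r,m}$ lower triangular and $B_{r,m}$ symmetric. Multiplication of $(\tilde p^l_{n,s})_{l=0}^n$ by $y$ defines matrices $\tilde A_{n,s}$ and $\tilde B_{n,s}$ in the same way. This framework comes from \cite{DGIM}; for the total degree ordering see \cite{DX}.

Throughout, $x=\frac12(z+1/z)$ and $y=\frac12(w+1/w)$ with $|z|=|w|=1$, and
\begin{equation}\label{mu}
d\mu=\frac4{\pi^2}\,\frac{\sqrt{1-x^2}\sqrt{1-y^2}}{\rho(x,y)}\,dx\,dy,
\end{equation}
where $\rho$ is a polynomial positive on $[-1,1]^2$. Extending an example from \cite{GI1}, Delgado, Geronimo, Iliev and Xu \cite{DGIX} studied the case
\begin{equation}\label{rho}
\rho=f(zw)\,f(z/w)\,f(w/z)\,f(1/(zw)),
\end{equation}
with $f(t)=\prod_{i=1}^N(1+a_it)$ and real $a_i$, $0<|a_i|<1$. Their main result, \cite[Theorems 3.9--3.11]{DGIX}, expresses $p^k_{r,m}$ for all $0\le k\le m$, once $r,m\ge2N$, through Chebyshev polynomials and two families $q_r$, $\tilde q_s$ built from $f$. The difficulty lies in the last $N$ values of $k$, where the natural candidate has too high a degree in $y$. In \cite{DGIX} the excess powers are removed one at a time by an inductive elimination.

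Geronimo and Iliev \cite{GI3} later treated a much larger class of weights. They obtain the recurrence coefficients from a Bernstein-Szeg\H{o} theory for matrix valued functionals. They also construct orthonormal bases of $\Pi_{r,m}\ominus\Pi_{r-1,m}$, by applying a bivariate Szeg\H{o} mapping to subspaces supplied by the theory of orthogonal polynomials on the bi-circle \cite{GI2,GIK}.

In this article the theorem of \cite{DGIX} is proved by writing $p^k_{r,m}$ down, in formula \eqref{closed}, and checking its defining properties. No elimination, matrix valued polynomials or bi-circle theory are needed, and no result of the papers above is used. The proof applies for $r,m\ge N$, allows $f$ to have nonreal zeros, and identifies the constants.

Two of the ideas are borrowed. Antisymmetrizing a Laurent polynomial and computing inner products as constant terms goes back to Szeg\H{o} \cite[\S2.6]{Sz} in one variable. For root systems it was used by Macdonald \cite[\S10]{M} and by van Diejen, de la Maza and Ryom-Hansen \cite{vDMR}. The use of a Szeg\H{o} type mapping to supply the missing polynomials is due to \cite{GI3}. What we add is that for the weights \eqref{rho} it suffices to replace one factor $f(z/w)$ in the antisymmetrized expression by a one variable Szeg\H{o} polynomial of degree at most $m-k$. This produces the Gram-Schmidt polynomials themselves.

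Section 2 contains the one variable lemma that we need. The main theorem is proved in Section 3, where the same computation also gives the total degree polynomials of \cite{DGIX}. Recurrence coefficients are treated in Section 4 and two examples are worked out in Section 5.

\section{One variable Bernstein-Szeg\H{o} weights on the circle}

A polynomial is called stable if it has no zeros in the closed unit disk. From now on $f$ is any stable polynomial of degree $N\ge1$ with real coefficients and $f(0)=1$. All series below converge absolutely on the unit circle, and by stability $1/f(t)$ is a power series in $t$ with constant term $1$.

\begin{lem}\label{one}
For each $d\ge0$ there is a unique real polynomial $f_d$ of degree at most $d$ such that
\begin{equation}\label{gap}
\frac{f_d(t)}{f(t)f(1/t)}=\alpha(1/t)+t^{d+1}\beta(t),\qquad |t|=1,
\end{equation}
with power series $\alpha,\beta$ and $\alpha(0)=1$. We have $f_d(0)>0$. If $d\ge N$ then $f_d=f$, and if $d<N$ there are real constants, with $a_{d,0}=1$, such that
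\begin{equation}\label{split}
f_d(t)=\sum_{j=0}^{N-d-1}\left\{a_{d,j}\,t^{-j}f(t)+b_{d,j}\,t^{d+1+j}f(1/t)\right\}.
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{gap} says that the coefficients of $1,t,\dots,t^d$ in the Fourier series of $f_d/|f|^2$ are $1,0,\dots,0$. This is a linear system for the coefficients of $f_d$. Its matrix is the Gram matrix of $1,t,\dots,t^d$ for the weight $|f|^{-2}$, which is real and positive definite. So $f_d$ exists and is unique, and $f_d(0)$ is positive, being a diagonal entry of the inverse matrix. For $d\ge N$ the solution is $f_d=f$, with $\alpha=1/f$ and $\beta=0$.

For $d<N$ put $a=\alpha f$ and $b=\beta f$. These are real power series with $a(0)=1$, and \eqref{gap} becomes
$$f_d(t)=a(1/t)f(t)+t^{d+1}b(t)f(1/t).$$
Dividing by $f(t)$ shows that $a(1/t)$ contains no power of $t$ below $t^{d+1-N}$. Dividing by $f(1/t)$ shows that $t^{d+1}b(t)$ contains no power above $t^N$. Hence $a$ and $b$ are polynomials of degree at most $N-d-1$, which is \eqref{split}.
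\end{proof}

We set $\lambda_d=f_d(0)^{-1/2}$.

\begin{rem}\label{schur}
The polynomial $\lambda_df_d$ is classical: it is the reverse of the $d$th orthonormal polynomial for $|dt|/(2\pi|f(t)|^2)$, see \cite[Chapter XI]{Sz}. In examples it is convenient to compute downwards from $f_N=f$ by the Szeg\H{o} recursion
$$f_{d-1}(t)=f_d(t)-\eta_d\,t^df_d(1/t),$$
where $\eta_d$ is chosen to cancel the term $t^d$. The recursion holds because, by \eqref{gap}, the series of $t^df_d(1/t)/|f|^2$ contains none of $1,t,\dots,t^{d-1}$. The elimination in \cite{DGIX} is a two variable counterpart of it. Our proofs do not use this remark.
\end{rem}

\section{Two variable Bernstein-Szeg\H{o} polynomials}

For every integer $n$ let $U_n(x)=(z^{n+1}-z^{-n-1})/(z-1/z)$. For $n\ge0$ these are the Chebyshev polynomials of the second kind, while $U_{-1}=0$ and $U_{-n-2}=-U_n$. Put $\Delta=(z-1/z)(w-1/w)$, and for a real Laurent polynomial $F(z,w)$ define
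$$S(F)=\frac{F(z,w)-F(1/z,w)-F(z,1/w)+F(1/z,1/w)}{\Delta}.$$
For all integers $i,j$ and every polynomial $g(x,y)$ we have
\begin{equation}\label{S}
S(z^{-i-1}w^{-j-1})=U_i(x)U_j(y),\qquad S(gF)=g\,S(F).
\end{equation}
In particular,
\begin{equation}\label{box}
S(z^uw^v)\in\Pi_{r-1,m}\quad\text{if }|u|\le r\text{ and }|v|\le m+1.
\end{equation}
We write $[G]$ for the mean value of a function $G$ over $|z|=|w|=1$.

\begin{lem}\label{pair}
For any measure \eqref{mu} and $i,j\ge0$,
$$\langle S(F),U_i(x)U_j(y)\rangle=\left[\frac F\rho\,(z^{i+1}-z^{-i-1})(w^{j+1}-w^{-j-1})\right].$$
Thus a term $z^uw^v$ in the Fourier series of $F/\rho$ contributes only if $|u|=i+1$ and $|v|=j+1$, and the term $z^{-i-1}w^{-j-1}$ contributes its coefficient.
\end{lem}

\begin{proof}
Let $g=U_i(x)U_j(y)$. With $x=\cos\theta$ and $y=\cos\varphi$ we have $\Delta^2=16\sin^2\theta\sin^2\varphi$, so
$$\langle S(F),g\rangle=\tfrac14\left[\Delta S(F)\cdot\Delta g/\rho\right].$$
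The function $\Delta g/\rho$ changes sign under $z\mapsto1/z$ and under $w\mapsto1/w$. Hence each of the four terms of $\Delta S(F)$ contributes $\frac14[F\Delta g/\rho]$.
\end{proof}

We first consider the wider class of weights in \cite{DGIX}. Let $L\ge1$ and
\begin{equation}\label{h}
\rho=h(z,y)h(1/z,y),\qquad h(z,y)=\sum_{u=0}^Lh_u(y)z^u,
\end{equation}
where the $h_u$ are real polynomials with $h_0=1$ and $\deg h_u\le\min(u,L-u)$, and $h$ is stable in $z$ for each $y\in[-1,1]$. Put $\kappa=\max_u\deg h_u$ and
$$q_r(x,y)=\sum_{u=0}^Lh_u(y)U_{r-u}(x).$$
By \eqref{S},
\begin{equation}\label{q}
q_r(x,y)U_k(y)=S\left(z^{-r-1}w^{-k-1}h(z,y)\right).
\end{equation}
The next statement contains \cite[Theorem 3.3 and Lemma 3.5]{DGIX}. It is included for completeness and is not needed for the main theorem.

\begin{thm}\label{td}
Let $\rho$ be as in \eqref{h}, and let $r,k\ge0$ with $2r+2\ge L$. Put $\gamma=1-h_L$ if $2r+2=L$ and $\gamma=1$ otherwise. Then $\gamma>0$, and $\gamma^{-1/2}q_r(x,y)U_k(y)$ equals both $p^r_{r+k}$ and, for every $m\ge k+\kappa$, the polynomial $p^k_{r,m}$.
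\end{thm}

\begin{proof}
The term $h_u(y)U_{r-u}(x)$ has total degree at most $r$ if $u\le r$. It vanishes if $u=r+1$, and has total degree at most $L-r-2\le r$ if $u\ge r+2$. Its degree in $x$ reaches $r$ only for $u=0$ and for $u=L=2r+2$. So $q_r(x,y)U_k(y)$ is $\gamma U_r(x)U_k(y)$ plus an element of $\Pi_{r-1,k+\kappa}$ of total degree at most $r+k$.

For $F=z^{-r-1}w^{-k-1}h(z,y)$ we have
$$\frac F\rho=\frac{z^{-r-1}w^{-k-1}}{h(1/z,y)}=z^{-r-1}w^{-k-1}\Big(1+\sum_{u\ge1}g_u(y)z^{-u}\Big),$$
where $\deg g_u\le u$ because $\deg h_u\le u$. In Lemma~\ref{pair} the term with $g_u$ can contribute only if $i=r+u$ and $j\ge k-u$. Therefore
$$\langle q_r(x,y)U_k(y),U_i(x)U_j(y)\rangle=\delta_{i,r}\delta_{j,k}\quad\text{if }i\le r\text{ or }i+j<r+k.$$
This gives the orthogonality required in both orderings. It also shows that $q_r(x,y)U_k(y)$ is nonzero and has squared norm $\gamma$.
\end{proof}

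We now turn to the weights \eqref{rho}. They are of the form \eqref{h} with $h(z,y)=f(zw)f(z/w)$ and $L=2N$, and they are symmetric in $x$ and $y$. The second family in \cite{DGIX} is $\tilde q_s(x,y)=q_s(y,x)$, so that
\begin{equation}\label{qq}
\begin{split}
q_r(x,y)U_k(y)&=S\left(z^{-r-1}w^{-k-1}f(zw)f(z/w)\right),\\
\tilde q_s(x,y)U_l(x)&=S\left(z^{-l-1}w^{-s-1}f(zw)f(w/z)\right).
\end{split}
\end{equation}
Here is the main theorem.

\begin{thm}\label{main}
Let $\mu$ be given by \eqref{mu} and \eqref{rho}. Let $r,m\ge N$, $0\le k\le m$ and $d=m-k$. Then
\begin{equation}\label{closed}
p^k_{r,m}=\lambda_d\,S\left(z^{-r-1}w^{-k-1}f(zw)f_d(z/w)\right).
\end{equation}
Consequently $p^k_{r,m}=q_r(x,y)U_k(y)$ if $k\le m-N$, while for $k>m-N$
\begin{equation}\label{lex}
p^k_{r,m}=\lambda_d\sum_{j=0}^{N-d-1}\left\{a_{d,j}\,q_{r+j}U_{k-j}(y)+b_{d,j}\,\tilde q_{m+1+j}U_{r-d-1-j}(x)\right\},
\end{equation}
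with the constants of Lemma~\ref{one}. In particular $\lambda_da_{d,0}\ne0$.

Likewise let $n,s\ge N$, $0\le l\le n$ and $d=n-l$. Then $\tilde p^l_{n,s}=\tilde q_s(x,y)U_l(x)$ if $l\le n-N$, while for $l>n-N$
\begin{equation}\label{revlex}
\tilde p^l_{n,s}=\lambda_d\sum_{j=0}^{N-d-1}\left\{a_{d,j}\,\tilde q_{s+j}U_{l-j}(x)+b_{d,j}\,q_{n+1+j}U_{s-d-1-j}(y)\right\}.
\end{equation}
\end{thm}

\begin{proof}
Put $F=z^{-r-1}w^{-k-1}f(zw)f_d(z/w)$ and $P=S(F)$. The monomials of $F$ are
\begin{equation}\label{mon}
z^{-r-1+u+v}\,w^{-k-1+u-v},\qquad 0\le u\le N,\quad 0\le v\le\min(d,N).
\end{equation}
The exponent of $w$ lies between $-m-1$ and $N-1\le m$. Unless $u=v=0$, the exponent of $z$ lies between $-r$ and $2N-r-1\le r$. So by \eqref{S} and \eqref{box},
\begin{equation}\label{lead}
P-f_d(0)U_r(x)U_k(y)\in\Pi_{r-1,m}.
\end{equation}

Next we divide $F$ by $\rho$ and use \eqref{gap} with $t=z/w$. Since $k+d=m$,
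$$\frac F\rho=z^{-r-1}w^{-k-1}\,\frac{\alpha(w/z)}{f(1/(zw))}+z^{d-r}w^{-m-2}\,\frac{\beta(z/w)}{f(1/(zw))}.$$
The first quotient on the right is a power series in $1/z$ with constant term $1$, and the second is a power series in $1/w$. Thus $F/\rho$ consists of $z^{-r-1}w^{-k-1}$, terms whose exponent of $z$ is at most $-r-2$, and terms whose exponent of $w$ is at most $-m-2$. Lemma~\ref{pair} gives
\begin{equation}\label{orth}
\langle P,U_i(x)U_j(y)\rangle=\delta_{i,r}\delta_{j,k},\qquad 0\le i\le r,\quad 0\le j\le m.
\end{equation}
By \eqref{lead}, $P$ lies in $\Pi_{r,m}$ and its leading term is a positive multiple of $x^ry^k$. By \eqref{orth}, it is orthogonal to all earlier monomials of $\Pi_{r,m}$. The two equations together give $\langle P,P\rangle=f_d(0)$. This proves \eqref{closed}.

If $d\ge N$ then $f_d=f$ and $\lambda_d=1$, so \eqref{closed} is the first line of \eqref{qq}. If $d<N$, insert \eqref{split} with $t=z/w$ into \eqref{closed}. Since
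\begin{align*}
z^{-r-1}w^{-k-1}t^{-j}&=z^{-(r+j)-1}w^{-(k-j)-1},\\
z^{-r-1}w^{-k-1}t^{d+1+j}&=z^{-(r-d-1-j)-1}w^{-(m+1+j)-1},
\end{align*}
the two lines of \eqref{qq} give \eqref{lex}. Finally, $\mu$ is symmetric in $x$ and $y$, so $\tilde p^l_{n,s}(x,y)=p^l_{s,n}(y,x)$, and the remaining claims follow.
\end{proof}

\begin{rem}
Theorems 3.9--3.11 of \cite{DGIX} are the case in which $f$ has real zeros and $r,m,n,s\ge2N$. The constants in the reverse lexicographical formula are printed there with the subscript $s-l$ (in our notation); by the symmetry just used it should read $n-l$.
\end{rem}

\section{Recurrence coefficients}

The index $r$ enters \eqref{closed} only through the factor $z^{-r-1}$. This gives the second half of \cite[Theorem 4.2]{DGIX}, in the range of indices obtained in \cite[Theorem 1.1]{GI3}.

\begin{thm}
Let $\mu$ be given by \eqref{mu} and \eqref{rho}. For $r,m\ge N$,
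$$A_{r+1,m}=\tfrac12I_{m+1},\quad B_{r,m}=0,\qquad \tilde A_{r,m+1}=\tfrac12I_{r+1},\quad \tilde B_{r,m}=0.$$
\end{thm}

\begin{proof}
Let $F$ be as in the proof of Theorem~\ref{main}. Since $2x=1/z+z$, equations \eqref{S} and \eqref{closed} give
$$2x\,p^k_{r,m}=p^k_{r+1,m}+\lambda_dS(zF).$$
By \eqref{mon} the exponents of $z$ in $zF$ lie between $-r$ and $2N-r\le r$, so $S(zF)\in\Pi_{r-1,m}$. Comparison with \eqref{rec} gives the first two equations, and the other two follow by symmetry.
\end{proof}

\begin{rem}
For the wider class \eqref{h}, the identities $2xq_r=q_{r+1}+q_{r-1}$ and $2yU_k(y)=U_{k+1}(y)+U_{k-1}(y)$ combine with Theorem~\ref{td} to give
\begin{align*}
2y\,p^r_n&=p^r_{n+1}+p^r_{n-1}&&\text{if }2r+2\ge L,\\
2x\,p^r_n&=p^{r+1}_{n+1}+p^{r-1}_{n-1}&&\text{if }2r>L,\\
2x\,p^k_{r,m}&=p^k_{r+1,m}+p^k_{r-1,m}&&\text{if }2r>L\text{ and }k\le m-\kappa,
\end{align*}
where $0\le r\le n$ in the first two lines and $p^n_{n-1}=0$. These relations account for the constant blocks in Theorem 4.1 and the first half of Theorem 4.2 of \cite{DGIX}.
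\end{rem}

\section{Examples}

Write $f(t)=\sum_{u=0}^Nc_ut^u$ and
$$G_{r,k}=S\left(z^{-r-1}w^{-k-1}f(zw)\right)=\sum_{u=0}^Nc_uU_{r-u}(x)U_{k-u}(y).$$
Then \eqref{closed} says that $p^k_{r,m}$ is obtained from $\lambda_df_d(t)$ on replacing each power $t^v$ by $G_{r-v,k+v}$.

\subsection{Example 1}
Let $f(t)=1-at$ with $0<|a|<1$. Up to a constant factor, $\mu$ is the one parameter deformation of the Chebyshev measure found in \cite{GI1}. Here $f_0=f(t)+a\,tf(1/t)=1-a^2$. For $r,m\ge1$ we have $p^k_{r,m}=q_rU_k(y)$ when $k<m$, and
\begin{align*}
p^m_{r,m}&=\sqrt{1-a^2}\,\big(U_r(x)U_m(y)-aU_{r-1}(x)U_{m-1}(y)\big)\\
&=\frac{q_rU_m(y)+a\,\tilde q_{m+1}U_{r-1}(x)}{\sqrt{1-a^2}}.
\end{align*}

\subsection{Example 2}
Let $f(t)=1+c_1t+c_2t^2$ be stable, with real or nonreal zeros, and put $\eta=c_1/(1+c_2)$. Remark~\ref{schur} gives
$$f_1(t)=(1-c_2^2)(1+\eta t),\qquad f_0=(1-c_2^2)(1-\eta^2).$$
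For $r,m\ge2$ we have $p^k_{r,m}=q_rU_k(y)$ when $k\le m-2$, and the last two polynomials are
$$p^{m-1}_{r,m}=\sqrt{1-c_2^2}\,\big(G_{r,m-1}+\eta\,G_{r-1,m}\big),\qquad
p^m_{r,m}=\sqrt{(1-c_2^2)(1-\eta^2)}\;G_{r,m}.$$
The constants in \eqref{lex} are $a_{1,0}=a_{0,0}=1$, $a_{0,1}=\eta c_2$, $b_{0,0}=-\eta$ and $b_{1,0}=b_{0,1}=-c_2$.

\end{document}
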